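# QCD jets at high multiplicity: $k_t$ clustering in less than $N\ln N$ operations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exact $k_t$ jets of an $N$-particle event can be found with fewer than the $N\ln N$ operations of the best existing method. If the angular density and the ratio of mean to threshold energy are bounded, the $k_t$ and JADE clustering trees are obtained in $O(N)$ operations on average, which is optimal. For every event given with finite precision, $k_t$ clustering takes $O(N(\ln\ln N)^4)$ operations and JADE clustering takes $O(N\ln^{2+\epsilon}N)$. The $k_t$ results cover $e^+e^-$, deep inelastic and hadronic collisions.

## 1. Jet-finding algorithms.

In Section 6 of his Moriond summary [1], Marchesini asks that a jet algorithm be easy to use, in experiment as well as in theory. He presents the $k_t$ algorithm [2,3] as the successor of the JADE algorithm [4]. At high multiplicity this requirement becomes a question of computing time, since applying either definition literally takes $N^3$ operations.

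Cacciari and Salam [5,6] reduced $k_t$ clustering to a search for geometrical nearest neighbours. Their method takes an expected $N\ln N$ operations, and is the fastest known to us. Their reduction, combined with a data structure of Chan [7], guarantees $N\ln^4N$ in the worst case. The reduction does not apply to JADE. There the general method of Eppstein [8] gives $N^2$, and range searching [9] lowers this to $N^{4/3+\epsilon}$. We improve all of these bounds without changing the jet definitions.

*1. Definitions.*

Each particle has an energy $E_i$ and a direction $x_i$. We treat three cases.

(a) In $e^+e^-$ annihilation $x_i$ is the unit vector along the momentum, so that $|x_i-x_j|^2=2(1-\cos\theta_{ij})$. The resolution variable is $y_{ij}=d_{ij}^2/Q^2$, with

$$
d^{\,k_t}_{ij}=\min(E_i,E_j)\,|x_i-x_j|,\qquad d^{\rm JADE}_{ij}=\sqrt{E_iE_j}\,|x_i-x_j| .
$$

(b) In the preclustering of deep inelastic events one uses $d^{\,k_t}_{ij}$ and the beam distance $d_{iB}=E_i|x_i-x_{\rm proton}|$.

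(c) In hadronic collisions $E_i$ is the transverse momentum and $x_i=(\eta_i,\phi_i)$ lies on the rapidity–azimuth cylinder, with $\eta$ in a fixed interval. One uses $d^{\,k_t}_{ij}$ and $d_{iB}=RE_i$, with $R\le 3/2$.

A *move* either replaces two particles by one carrying the sum of their four-momenta, or assigns a particle to the beam. The sequential algorithm always makes the available move of smallest $d$. Its moves, labelled by their values of $d$, form the *clustering tree*. The *ancestors* of a particle are its parents, their parents, and so on. Its *constituents* are the input particles it contains.

The input particles are massless and have distinct directions. Energies are measured in units of a threshold below which there are no particles, so $E_i\ge1$. We count real arithmetic, the evaluation of directions, rounding to integers of $O(\ln N)$ bits and memory access as single operations.

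*2. Results.*

Let $m_i$ be the number of input particles within a distance $N^{-1/2}$ of particle $i$, including $i$ itself.

**Result A.** *For any event in which different moves have different values of $d$, the clustering tree can be computed deterministically in*

$$
O\Big(\sum_{i=1}^N\ln^5(2m_iE_i)\Big)\quad(k_t),\qquad\quad O\Big(\sum_{i=1}^N\big(m_i^{2/5}+E_i\big)\Big)\quad({\rm JADE})
$$

*operations.*

Both sums are $O(\sum_i(m_i+E_i))$. If the directions are independent with a bounded density, then $\langle m_i\rangle=O(1)$. If $\langle E_i\rangle$ is also bounded, the mean cost is therefore $O(N)$. The same holds for the pile-up of independent collisions with bounded multiplicity, one-particle density and mean energy. There the correlations within a collision are arbitrary.

**Result B.** *Let $L=O(\ln N)$. Suppose that $\sum_iE_i\le2^L$, that the input directions are more than $2^{-L}$ apart, and that values of $d$ are compared after being rounded up to a multiple of $2^{-L}$, with ties broken arbitrarily. Then the whole sequence of moves can be computed in*

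$$
O\big(N(\ln\ln N)^4\big)\quad(k_t),\qquad\quad O\big(N\ln^{2+\epsilon}N\big)\quad({\rm JADE})
$$

*operations, for any fixed $\epsilon>0$.*

Result B assumes nothing about the distribution of the particles. If the values of $d$ are compared without rounding, the same method gives $O(N\ln N)$ for $k_t$, now as a worst-case bound.

*3. Related ideas.*

Linear average times have been obtained in cluster analysis by merging mutual nearest neighbours in any order [10]. This is exact when the product of a merger is never closer to a third object than both parents were. The $k_t$ algorithm violates this condition for three equal particles on an equilateral triangle. JADE violates it for two soft particles on opposite sides of a hard one. Sections 3 and 4 replace the condition by a bound on the range over which a move can have an effect.

Executing locally earliest events out of order is an idea from parallel simulation [11]. Bateni et al. [12] used packing arguments to bound the height of clustering trees, with the aim of approximate parallel clustering. The cells of Section 5 are a variant of the balanced quadtree [13].

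## 2. General properties of the clustering.

*1. Kinematics.*

Both resolution variables satisfy

$$
\min(E_i,E_j)\,|x_i-x_j|\le d_{ij}\le\max(E_i,E_j)\,|x_i-x_j| . \tag{1}
$$

For a merger $a,b\to p$ we always take $E_a\le E_b$. Then

$$
\max(E_b,\sqrt2E_a)\le E_p\le E_a+E_b,\qquad |x_p-x_a|\le|x_a-x_b|\le d_{ab}/E_a . \tag{2}
$$

On the sphere the energies add, and $x_p$ lies on the shorter arc between the parents. (If the momenta cancel, we give $p$ the direction of a parent.) On the cylinder a merger has $|x_a-x_b|\le R<\pi/2$, because otherwise the beam move of $a$ would come first. Hence $E_p^2\ge E_a^2+E_b^2$, and both $\eta_p$ and $\phi_p$ lie between the values of the parents.

We regard the sphere and the cylinder as surfaces in three-dimensional space, with Euclidean distance $\|\cdot\|$. For two points on the surface, $\|x-x'\|\le|x-x'|\le\frac\pi2\|x-x'\|$.

*2. Rounds.*

Let $S(t)$ be the configuration just before the first move with $d>t$. *Round $t$* consists of the moves between $S(t/2)$ and $S(t)$.

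The moves made up to $S(t)$ are exactly those moves of the tree for which $d\le t$ holds both for the move and throughout its ancestry. Indeed, if some such move were missing, a missing one with minimal ancestry would be available in $S(t)$, which is impossible. The jets at any resolution can thus be read from the tree in $O(N)$ operations.

By (1), particles of $S(t/2)$ with energy at most $w$ are more than $t/(2w)$ apart. Since they lie on a surface, any ball of radius $\rho$ contains

$$
O\big(1+\rho^2w^2/t^2\big) \tag{3}
$$

of them. We say that a particle is in *class* $e$ if $2^e\le E<2^{e+1}$.

*3. Small sets.*

We use three published results. Update costs are amortized, that is, averaged over any sequence of updates.

(i) For a set of at most $n$ points in three dimensions, insertions, deletions and queries for the point minimizing a given linear function each cost $O(\ln^4n)$ [7].

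(ii) In four dimensions the same operations cost $O(n^{1/3+\epsilon})$. This is the trade-off of Ref. [9] with storage parameter $n^{4/3}$.

(iii) If updates and best-partner queries for a function of two objects cost $\tau(n)$, its minimum over pairs drawn from two sets can be maintained at a cost $O(\tau(n)\ln^2n)$ per update [8].

It follows that the smallest move within a set of at most $n$ particles can be maintained, under insertions and deletions, at a cost $O(U(n))$ per update, where

$$
U(n)=\ln^4(2n)\quad(k_t),\qquad\quad U(n)=n^{1/3+\epsilon}\quad({\rm JADE}). \tag{4}
$$

For JADE, $d_{ij}^2$ is linear in the four-vector $(E_j,E_jx_j)$, so (ii) and (iii) apply. A single set is handled by splitting it in two according to each bit of an index, which costs one more logarithm.

For $k_t$ we use the observation of Ref. [5] that $\min d_{ij}=\min_iE_i\rho_i$, where $\rho_i$ is the distance from $i$ to its nearest neighbour. The values $E_i\rho_i$ and $d_{iB}$ are kept in a heap. A point is the nearest neighbour of only $O(1)$ others, so an update changes $O(1)$ of the $\rho_i$. (Two coincident points are merged at once and do not affect this.) We need to find the nearest neighbour of a point $x$, and the particles with $|x-x_i|<\rho_i$. Both are queries of type (i):

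- On the cylinder one minimizes $|x_i|^2-2x\cdot x_i$ and $|x_i|^2-\rho_i^2-2x\cdot x_i$ respectively, for three periodic images of $x$.
- On the sphere one maximizes $x\cdot x_i$ and $x\cdot x_i/(1-\rho_i^2/2)$ respectively. The $O(1)$ particles with $\rho_i>1$ are tested directly.

The second query is repeated, updating $\rho_i$ each time, until no such particle is left.

Applied to the whole event, (4) gives the earlier bounds $N\ln^4N$ and $N^{4/3+\epsilon}$. The gain will come from applying it only to small sets.

## 3. Locality of the recombination.

*1. Recoil.*

Call a particle *narrow* if all its constituents lie within a distance $1/2$ of it. If two narrow particles with $|x_a-x_b|\le1$ merge, then

$$
E_c\,|x_p-x_c|\le2d_{ab},\qquad c=a,b. \tag{5}
$$

For $c=a$ this follows from (2). It remains to treat $c=b$.

On the sphere, narrowness gives $|\vec p_b|\ge\frac78E_b$. Since $\theta_{ab}\le\pi/3$, we have $|\vec p_p|\ge|\vec p_b|$ and $|x_p-x_b|\le\frac2{\sqrt3}\sin\theta_{pb}$. Momentum conservation gives

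$$
|\vec p_p|\sin\theta_{pb}=|\vec p_a|\sin\theta_{ab}\le E_a|x_a-x_b| ,
$$

and (5) follows.

On the cylinder, let $E_c^*$ be the scalar sum of the transverse momenta of the constituents $k$ of $c$, and let $\mu_c$ be its transverse mass. For a narrow particle,

$$
E_c=\sum_kE_k\cos(\phi_k-\phi_c)\ge\tfrac78E_c^*,\qquad E_c\le\mu_c=\sum_kE_k\cosh(\eta_k-\eta_c)\le1.3\,E_c .
$$

Momentum conservation reads

$$
\mu_b\sinh|\eta_b-\eta_p|=\mu_a\sinh|\eta_a-\eta_p|,\qquad E_b\sin|\phi_b-\phi_p|=E_a\sin|\phi_a-\phi_p| .
$$

For $0\le u\le1$ one has $u\le\sinh u\le1.18u$ and $0.84u\le\sin u\le u$. This gives (5) for each coordinate separately, and hence for the distance.

*2. Size of a jet.*

*There is a constant $\Lambda\ge2$ such that, if $\Lambda T\le1/2$, every particle $q$ formed up to $S(T)$ satisfies*

$$
|x_q-x_i|\le\Lambda T\quad\text{for all its ancestors } i. \tag{6}
$$

We argue by induction along the sequence of moves. All particles formed before $q$ are then narrow. By (2), merging particles are at most $T$ apart. So (5) holds for every merger up to and including the one that forms $q$.

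Consider the rounds $t=T,T/2,\dots$. Let $r$ be formed before $q$, in round $t$, out of $n$ particles $i$ of $S(t/2)$. Apply the triangle inequality along its $n-1$ mergers. The particles $i$ contained in a parent $c$ have total energy at most $\frac87E_c$. By (5), each merger contributes at most $2\cdot\frac87\cdot2t$, so

$$
\sum_iE_i\,|x_i-x_r|\le5tn .
$$

At least half of these particles therefore have $E_i|x_i-x_r|\le10t$. By (3), each class contains at most a constant number $c_1$ of such particles. Energies do not decrease in a merger, so if $r$ is in class $e$,

$$
n\le2c_1(e+1).
$$

Now follow the line of descent from an ancestor to $q$. Among its members that are merged in round $t$, the number $n$ increases strictly. At most $2c_1(e+1)$ of them are therefore in class $e$. By (5), each of these is displaced by at most $2t/2^e$. The displacement in round $t$ is thus at most

$$
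4c_1t\sum_{e\ge0}\frac{e+1}{2^e}=16c_1t .
$$

Summing over the rounds proves (6) with $\Lambda=32c_1$.

*3. Changing the order of the moves.*

Assume that there are no ties and that $\Lambda T\le1/2$. Call a configuration $X$ *correct* if two conditions hold. First, it is obtained from the event by moves of the true tree, all with $d\le T$. Second, the sequential algorithm started from $X$ makes exactly the remaining moves of the tree.

A merger of value $\delta$ can create a particle that has a move with $d<\delta$. We define the *burst* of a move of value $\delta$ as that move, followed repeatedly by the smallest move of the newest particle for as long as this has $d<\delta$.

*Let $X$ be correct, and let an available move of value $\delta\le T$ involve the particle $u$. Suppose that no available move with $d<\delta$ involves a particle within $4\Lambda T$ of $x_u$. Then performing the burst gives a correct configuration.*

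To prove this, run the sequential algorithm from $X$ for as long as its moves have $d<\delta$. Call these moves *early*, and call the resulting configuration $Y$. The early moves belong to the true tree and have $d\le T$ throughout their ancestry. They are therefore made before $S(T)$, and (6) applies to them.

Let $v$ be a particle created or removed by an early move. If $v$ is a member of $X$ sent to the beam, it has a move with $d<\delta$ in $X$. Otherwise $v$ is the product $r$ of an early merger, or a parent of such an $r$. The first early merger in the ancestry of $r$ was available in $X$. By (6), its particles and $v$ all lie within $\Lambda T$ of $r$.

In both cases $v$ is within $2\Lambda T$ of a particle that has a move with $d<\delta$ in $X$. By the hypothesis, the early moves thus change nothing in the ball $B$ of radius $2\Lambda T$ around $x_u$.

The given move is therefore still available in $Y$, and it is the smallest one there. The sequential algorithm continues with its burst and reaches a configuration $Y'$. By (6), the particles created in the burst lie within $\Lambda T$ of $x_u$. Those it removes lie within $(\Lambda+1)T$. Any particle that has $d<\delta$ with one of these lies within $(\Lambda+2)T$, and so in $B$. Hence the burst is the same when it is performed in $X$. Call the result $X'$.

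Finally, compare the sequential runs from $X$ and from $X'$ during the early moves. The configurations differ only in the particles removed by the burst and in its product, if there is one. None of these ever has a move with $d<\delta$, because a partner would lie in $B$, where nothing changes. For the removed particles such a move is excluded by the hypothesis. For the product it is excluded because the burst has ended.

The run from $X'$ therefore makes the same early moves and also reaches $Y'$. This shows that $X'$ is correct.

## 4. Clustering in linear time.

*1. The method.*

We *anchor* each particle at the direction of one of its constituents. The product of a merger inherits the anchor of one parent.

Stage $k=0,1,\dots$ performs all remaining moves up to $S(T_k)$, where $T_k=2^kN^{-1/2}$. Space is divided into cubic cells of side $7\Lambda T_k$, of which $O(N/4^k)$ meet the surface. The *block* of a cell consists of the cell and its 26 neighbours. For each occupied cell we maintain, by (4), the smallest move among the particles anchored in its block.

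A cell is *ready* if this move has $d\le T_k$ and involves a particle $u$ anchored in the cell itself. In that case the hypothesis of Section 3.3 holds. Indeed, a smaller move involving a particle within $4\Lambda T_k$ of $x_u$ would have all its anchors within $(6\Lambda+1)T_k$ of the anchor of $u$. It would then lie in the block, contradicting minimality. For the same reason the whole burst can be read from the block.

We keep a list of ready cells and perform their bursts in any order. If the smallest move of the whole event has $d\le T_k$, it makes a cell ready. When the list is empty we have therefore reached $S(T_k)$. No global ordering of the moves is needed.

At the first $k$ with $\Lambda T_k>1/2$ only $O(1)$ cells remain. We then apply (4) to all remaining particles and finish sequentially.

Let $\nu_C$ be the number of anchors in cell $C$ at the start of stage $k$, and let $n_k=\sum_C\nu_C$. Forming the cells and linking neighbours costs $O(n_k+\sqrt N)$ by radix sorting.

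Each move removes an anchor, and its particles are anchored in equal or adjacent cells. The number of updates of the block of $C$ is therefore at most a constant times the number of anchors within two cells of $C$. We charge these updates to the fullest of those cells. The stage then costs

$$
O\Big(\sqrt N+\sum_C\nu_C\,U(\nu_C)\Big). \tag{7}
$$

There are $O(\ln N)$ stages, so the first term is negligible.

*2. The $k_t$ algorithm.*

For $k\ge1$ the stage starts from $S(T_k/2)$. By (3) and (6), a cell then holds $O(2^k)$ particles of energy at most $2^{k/2}$. These number $O(N2^{-k})$ in all. For any harder particle, the sum of $\min(1,2^{-k/2}E_i)$ over its constituents is at least one. Since $E_i\ge1$,

$$
n_k=O\Big(\sum_{i=1}^N\min\big(1,2^{-k/2}E_i\big)\Big). \tag{8}
$$

This also holds for $k=0$.

The surface inside a cell can be covered by $c_24^k$ patches of diameter $N^{-1/2}$, with a constant $c_2\ge1$. At least half of the anchors of $C$ lie in patches that hold at least half the average number. These anchors are input particles with

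$$
m_i\ge\nu_C/(2c_24^k). \tag{9}
$$

We split the sum in (7) at $\nu_C=(2c_2)^{3/2}8^k$.

(i) The smaller cells contribute $O((k+1)^4n_k)$. By (8), the sum over $k$ is $O(\sum_i\ln^5(2E_i))$.

(ii) In a larger cell, (9) gives $m_i\ge\nu_C^{1/3}\ge2^k$ for half of the anchors. These cells contribute $O(\sum_{i:\,m_i\ge2^k}\ln^4(2m_i))$. The sum over $k$ is $O(\sum_i\ln^5(2m_i))$.

This proves Result A for $k_t$.

*3. The JADE algorithm.*

Take $U(n)=n^{2/5}$ in (7). By (9), stage 0 costs $O(\sum_im_i^{2/5})$.

In a later stage, (3) shows that half of the particles anchored in $C$ have energy at least a constant times $\sqrt{\nu_C}$. If $M_C$ is the total energy anchored in $C$, this means $\nu_C=O(M_C^{2/3})$. By Hölder's inequality the stage costs

$$
O\Big(\sum_CM_C^{14/15}\Big)=O\Big((N/4^k)^{1/15}\Big(\sum_iE_i\Big)^{14/15}\Big)=O\Big(4^{-k/15}\sum_iE_i\Big).
$$

The sum over $k$ converges. This completes the proof of Result A.

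## 5. Arbitrary events.

A uniform grid is inefficient when energies and angles span many scales. We now use cells adapted to the event, and make the moves in their true order. Only (1)–(4) are needed.

The rounds are $T=2^j$ with $-L\le j\le L+O(1)$. The first starts from the input, which satisfies (3). Rounding $d$ does not affect the condition $d\le T$. In case (c) it allows mergers up to a distance $R+2^{-L}$. This is below $\pi/2$ for $L\ge4$, so (2) still holds.

*1. Chains.*

In each merger, link the softer parent $a$ to the product. The links divide the particles into disjoint *chains*, each starting at an input particle. By (2), the energy grows by at least $\sqrt2$ along a link, so a chain has at most $2L$ links. A link made in round $T$ has length at most $T/E_a$.

*For any point $z$ and any $\lambda\ge1$, the number of particles $p$ that are present at some time in round $T$ and satisfy $E_p\|x_p-z\|\le\lambda T$ is*

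$$
O(\lambda^2L^2). \tag{10}
$$

To see this, follow the chain of $p$ back to the member $i$ present at the start of the round. Then

$$
\|x_p-x_i\|\le\frac T{E_i}\sum_{l\ge0}2^{-l/2}\le\frac{4T}{E_i}.
$$

Since $E_i\le E_p$, we obtain $E_i\|x_i-z\|\le(\lambda+4)T$. By (3), each of the $L+1$ classes contains $O(\lambda^2)$ such particles $i$. Each of them accounts for at most $2L+1$ particles $p$, which proves (10).

*2. Cells.*

For a cube $C$, let $\kappa C$ be the concentric cube with $\kappa$ times its side. Start from a cube containing the surface. Recursively divide a cube $C$ into eight whenever $5C$ contains more than $L^5$ input particles. The undivided cubes are the *cells*.

The depth of this tree is $O(L)$. At each depth an input particle lies in $5C$ for $O(1)$ cubes, so $O(N/L^5)$ cubes are divided. There are thus $O(N/L^4)$ cubes in all.

*If $C$ and $C'$ are cells and $3C$ meets $C'$, their sides $s$ and $s'$ differ by less than a factor 10.* Suppose that $10s'\le s$, and let $P$ be the parent cube of $C'$. Then $5P$ has side $10s'$ and meets $3C$, so $5P\subset5C$. Since $P$ was divided, $C$ would have been divided too. Suppose instead that $10s\le s'$, and let $P$ be the parent cube of $C$. Then $5P$ contains $3C$ and so meets $C'$. Hence $5P\subset5C'$, and $C'$ would have been divided.

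In particular, a point lies in $3C$ for only $O(1)$ cells $C$.

To build the tree, interleave the bits of the coordinates of each input particle and radix sort the resulting integers. Every cube of the subdivision is an interval in this order. The particles in $5C$ are therefore counted by binary searches in $O(L)$ operations. For each cell $C'$, the cells $C$ with $3C$ meeting $C'$ are listed in $O(L)$ operations by descending the tree. The construction costs $O(N)$.

We also use van Emde Boas trees [14]. They support insertion, deletion, minimum and predecessor search for integers of $O(L)$ bits in $O(\ln L)$ operations. One such tree locates the cell containing any given direction.

*3. The method.*

A particle $p$ is a *resident* of a cell $C$ if $x_p\in3C$. In round $T$ it is *wide* if $T/E_p$ exceeds the side of the cell containing it. A wide particle is a *guest* of every cell met by the ball of radius $T/E_p$ around $x_p$.

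For each cell we maintain, by (4), the smallest move among its residents and guests. These minima are kept in a second van Emde Boas tree.

Every available move with $d\le T$ is seen by some cell. This is clear for a beam move. For a pair with $E_a\le E_b$, (1) gives $\|x_a-x_b\|\le T/E_a$. If $a$ is not wide, both particles are residents of the cell containing $x_a$. If $a$ is wide, it is a guest of the cell containing $x_b$.

As long as the smallest stored value is at most $T$, it therefore gives the next move of the sequential algorithm. When it exceeds $T$, the round is over.

When a particle appears, we compute the first round in which it would be wide and enter it in a list for that round. Guests are registered when they appear, and again at the start of each round.

*4. Cost.*

We first count guests. Let $p$ be a guest of a cell $C$ of side $s$, and put $r=T/E_p$. Let $s'<r$ be the side of the cell containing $p$. If $r\le s$, then $x_p\in3C$, so $s<10s'$. In all cases, then, $s<10r$, and $x_p$ is within $11r$ of the centre of $C$.

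By (10), a cell has $O(L^2)$ guests in a round. The number of registrations over all cells and rounds is

$$
O(L^2\cdot L\cdot N/L^4)=O(N/L).
$$

Each is found in $O(L)$ operations by descending the tree of cubes. Every wide particle is a guest of its own cell, so this count also pays for scanning the wide particles.

We next count the particles $p$ that are ever residents of a cell $C$, with side $s$ and centre $z$. Consider the chain leading to $p$. There are two cases.

(i) All its links have length at most $s/(2L)$. The chain then starts in $5C$. There are at most $L^5$ such chains.

(ii) Its longest link has length $\ell>s/(2L)$. Let this link start at $a$ and be made in round $T$, so that $\ell\le T/E_a$. Then

$$
\|x_a-z\|\le2L\ell+3s\le8LT/E_a .
$$

By (10) with $\lambda=8L$, there are $O(L^4)$ such particles $a$ in each round. This gives $O(L^5)$ chains in all.

A cell thus has $O(L^6)$ residents and guests during the whole clustering. Fewer than $2N$ particles ever exist, and each is a resident of $O(1)$ cells. The total cost is therefore

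$$
O\Big(N\big[\,U(L^6)+\ln L\,\big]\Big).
$$

Inserting (4) and $L=O(\ln N)$ proves Result B. If $d$ is not rounded, an ordinary heap replaces the second van Emde Boas tree and adds $O(N\ln N)$.

The following limitations should be kept in mind.

(i) The results are asymptotic, and the constants are large. The methods have not been implemented, and we claim no gain over FastJet at present multiplicities.

(ii) Rounding to integers is essential. With algebraic operations and comparisons alone, finding the first move among equal energies is a closest pair problem, which needs of order $N\ln N$ steps [15].

(iii) Result B is deterministic if $N^{O(1)}$ words of uninitialized memory may be addressed. With hashing [14] this is not needed. The bound then holds for every event, on average over the random choices of the method.

(iv) The anti-$k_t$ distance violates (1) and is not covered. Whether $O(N)$ operations suffice for every $k_t$ event remains open.
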